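# Stable and Unstable Repulsive Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the repulsive cosmology of conformal gravity survives the removal of its symmetry, and answer the question in the full nonlinear theory. With $\alpha_g$ the Weyl coupling and $\lambda<0$ the scalar self-coupling, the open, radiation-filled bouncing universe is stable against all small perturbations, for all past and future time, if and only if $m^2=2+1/(48\alpha_g\lambda)$ is positive. The perturbed universes are then geodesically complete and repulsive at every event. Among these stable models, the bound $\Omega_\Lambda<1$ that controls the cosmological constant survives if and only if $\alpha_g<0$.

## I. Introduction

Most of what is known about any cosmological theory has been learned from exactly homogeneous and isotropic geometries. Conformal gravity is no exception. Mannheim [1,2] showed that its Robertson-Walker solutions are governed by a negative effective Newton constant. The resulting open universe bounces, always accelerates, and after a short initial era obeys $0<\Omega_\Lambda<1$ however large the vacuum energy may be.

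However, the Weyl tensor vanishes in these geometries, so the gravitational action plays no part in the derivation. The slightest departure from symmetry brings that action back, together with fourth order equations and a spin two mode whose classical energy is indefinite. It is thus not clear that the conclusions describe more than an exceptional family of solutions.

Earlier work has addressed this issue either linearly or homogeneously. The linear fluctuation equations have been derived and solved in various eras [3–5], and some early universe modes grow like $t^4$ [3]. For quadratic gravity, Barrow and Hervik [6] and Toporensky and Tretyakov [7] found when de Sitter space attracts homogeneous solutions, and Ref. [6] exhibits anisotropic inflation. Although the dynamical systems analysis of Ref. [6] excludes the conformal action, its shear exponents formally reduce to those found below. As a homogeneous linear criterion, $m^2>0$ is therefore not new.

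Without symmetry, local existence is known for quadratic gravity [8]. Global stability with a cosmological constant is known for Einstein gravity [9–12], including with radiation [11]. We know of no corresponding theorem in the presence of the Weyl action.

In this paper we prove such a theorem, through the bounce and in both directions of time. We then find exactly which stable models retain the bound on $\Omega_\Lambda$, a question decided by terms quadratic in the perturbation.

## II. How the Isotropic Bound Came About

We set $\hbar=c=1$ and use signature $(-+++)$. Our curvature sign gives de Sitter space $R>0$, opposite to Ref. [1]. The action is

$$I=-\int d^4x\sqrt{-g}\left[\alpha_gC_{abcd}C^{abcd}+\tfrac12(\nabla S)^2+\tfrac1{12}S^2R+\lambda S^4\right]+I_{\rm rad},\tag{1}$$

with $\alpha_g\neq0$, $\lambda<0$, and a perfect radiation fluid as matter. Where $S\ne0$, conformal invariance lets us set $S=S_0$. No perturbation of $S$ is lost, and its field equation becomes the trace of the gravitational one. In units where $-2\lambda S_0^2=1$, the field equations are

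$$\mathcal E_{ab}\equiv W_{ab}-(m^2-2)(G_{ab}+3g_{ab}+\tau_{ab})=0,\qquad\nabla^a\tau_{ab}=0.\tag{2}$$

Here $\tau_{ab}=\frac13\rho(4u_au_b+g_{ab})$ is $6/S_0^2$ times the fluid energy-momentum tensor, and

$$W_{ab}=\Box R_{ab}-\tfrac13\nabla_a\nabla_bR-\tfrac16g_{ab}\Box R+2R_{acbd}R^{cd}-\tfrac23RR_{ab}-\tfrac12g_{ab}\left(R_{cd}R^{cd}-\tfrac13R^2\right),\tag{3}$$

$$m^2=2+\frac1{48\alpha_g\lambda}.\tag{4}$$

The tensor $W_{ab}$ is identically traceless and conserved, so Eq. (2) gives $R=12$. The traceless tensor $\Phi_{ab}=R_{ab}-3g_{ab}$ then obeys $\nabla^a\Phi_{ab}=0$ and

$$\Box\Phi_{ab}+2\left(R_{acbd}\Phi^{cd}\right)^{\rm TF}-m^2\Phi_{ab}=(m^2-2)\tau_{ab},\tag{5}$$

where TF denotes the tracefree part. Thus $m$ is the mass of the spin two mode in de Sitter units.

Hyperbolic space $\mathbb H^3$ has the metric $h_0$ for which

$$X_1=\partial_1,\qquad X_2=e^{x^1}\partial_2,\qquad X_3=e^{x^1}\partial_3$$

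are orthonormal. The commutators of these vectors have constant coefficients. For $g=-dt^2+\ell^2(t)h_0$ we have $W_{ab}=0$, and Eq. (2) gives the solution of Ref. [1],

$$\ell^2=\tfrac12(\beta\cosh2t-1),\qquad\bar\rho=3A/\ell^4,\qquad\beta^2=1+4A>1.\tag{6}$$

A bar will always refer to this solution. Its Hubble parameter obeys

$$\bar H^2=1+\ell^{-2}-A\ell^{-4},\qquad\dot{\bar H}=-\ell^{-2}+2A\ell^{-4}.\tag{7}$$

As soon as $\ell^2>2A$, the parameters $\Omega_\Lambda=1/H^2$ and $q=-1-\dot H/H^2$ therefore satisfy

$$0<\Omega_\Lambda<1,\qquad-1<q<0.\tag{8}$$

In the regime $A\ll1$ favored in Ref. [1], this covers all temperatures below about $1/\sqrt2$ of the maximum one.

To remove the symmetry we write $g=-dt^2+h_{ij}(t,x)dx^idx^j$. We orthonormalize the $X_i$ at $t=0$ and parallel transport them along $e_0=\partial_t$ to obtain a frame $e_I=e_I^iX_i$. Tensors are measured and compared through their frame components. The second fundamental form is $k_{IJ}=H\delta_{IJ}+\sigma_{IJ}$, with $\sigma$ tracefree. Thus $H$ is the local expansion rate of the freely falling observers $e_0$, and it defines $\Omega_\Lambda$ and $q$ at every point. The fluid velocity is $v^I=u^I$.

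As we show in Sec. III, the fields $h$, $\partial_th$, $(\partial_t^2h)^{\rm TF}$ and $(\partial_t^3h)^{\rm TF}$ at $t=0$ are free data near the solution (6). We take them to be smooth with bounded derivatives, and impose no symmetry or falloff. For each fixed $\beta>1$ we shall establish the following.

**(A)** *Let $m^2>0$. There are an integer $n$ and a rate $r>0$ such that, for every small $\eta>0$, there is an $\epsilon>0$ with this property. All data within $\epsilon$ of the Robertson-Walker data in $C^n(\mathbb H^3)$ evolve into a unique smooth solution on $\mathbb R\times\mathbb H^3$. It is timelike and null geodesically complete, and everywhere obeys*

$$|\ell^{-2}h-h_0|+|k-\bar k|+|{\rm Riem}-\overline{\rm Riem}|+|\nabla\Phi-\overline{\nabla\Phi}|+|\rho/\bar\rho-1|+|v|\le\eta.\tag{9}$$

*As $t\to\pm\infty$, the quantities $k\mp\delta$, $C_{abcd}$ and $\Phi_{ab}$ are uniformly $O(e^{-r|t|})$.*

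**(B)** *If $m^2>2$, that is $\alpha_g<0$, we may also require*

$$|H-\bar H|+|\dot H-\dot{\bar H}|\le\eta\,\ell^{-2}.\tag{10}$$

*Consequently, for any $t_1>0$ with $\ell^2(t_1)>2A$ and for small enough $\epsilon$, Eq. (8) holds at every point with $|t|\ge t_1$.*

**(C)** *If $0<m^2<2$, there are arbitrarily small perturbations for which $\Omega_\Lambda>1$ everywhere at all sufficiently late times.*

**(D)** *If $m^2\le0$, there is an $\eta>0$ for which arbitrarily small perturbations fail to yield a global solution obeying Eq. (9).*

Since Eq. (4) excludes $m^2=2$, every value of the couplings is covered.

## III. When a Fourth Order Theory is First Order

We first need a Cauchy problem. Data on a slice consist of $h$, its first three time derivatives, and $(\rho,v)$. They must satisfy

$$R=12,\qquad\partial_tR=0,\qquad\mathcal E_{0b}=0.$$

The components $\mathcal E_{0b}$ contain no fourth time derivative, because $\nabla^aW_{ab}$ vanishes identically.

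These constraints can be solved algebraically. Since $R=h^{ij}\partial_t^2h_{ij}+\dots$, the first two fix the traces of $\partial_t^2h$ and $\partial_t^3h$. The remaining four fix $j_b=\tau_{0b}$. Whenever $j_0>(j_Ij_I)^{1/2}$, as is the case near the solution (6), $j_b$ determines the fluid through

$$\rho=\left(4j_0^2-3j_Ij_I\right)^{1/2}-j_0,\qquad\tau_{IJ}=\tfrac13\rho\,\delta_{IJ}+\frac{j_Ij_J}{j_0+\rho/3}.\tag{11}$$

The data named in Sec. II are thus indeed free.

For local existence we adapt the reduction of Noakes [8]. Let $\hat g$ be any smooth metric realizing the data, and set $Z_a=g_{ad}g^{bc}(\Gamma^d_{bc}-\hat\Gamma^d_{bc})$. Treating $\Phi$ as an independent field, we solve Eq. (5) and the fluid equations together with

$$R_{ab}-\nabla_{(a}Z_{b)}=3g_{ab}+\Phi_{ab}.\tag{12}$$

The Cauchy data for $g$ and $\Phi$ are those of $\hat g$ and $R_{ab}(\hat g)-3\hat g_{ab}$.

Equation (12) is a wave equation for $g$. On adjoining its first derivative we obtain wave equations for $(g,\partial g,\Phi)$ whose sources contain at most first derivatives of these unknowns. They are coupled to the symmetric hyperbolic fluid equations (17) below, so a smooth local solution exists [13]. The trace of $\Phi$ obeys a homogeneous wave equation with zero data, and so vanishes.

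It remains to show that $Z=0$. Substituting Eqs. (5) and (12) into Eq. (2) gives

$$\mathcal E_{ab}=\Box\nabla_{(a}Z_{b)}-\tfrac13\nabla_a\nabla_b\nabla^cZ_c-\tfrac16g_{ab}\Box\nabla^cZ_c+(\text{terms linear in }\nabla Z).\tag{13}$$

On the initial slice Eq. (12) forces $g$ and $\hat g$ to agree through third order. Hence $Z$ vanishes there through second order, and $\mathcal E_{0b}=0$ there. Equation (13) now reduces $\mathcal E_{0b}$ to a nonzero multiple of $\partial_t^3Z_b$, so this vanishes too.

In the identity $\nabla^a\mathcal E_{ab}=0$ the fourth order terms in $\nabla^cZ_c$ cancel, since $\frac12-\frac13-\frac16=0$. Each commutator of covariant derivatives removes two derivatives from $Z$. We are left with

$$\Box^2Z=(\text{terms linear in }Z,\nabla Z,\nabla^2Z).$$

The wave energy estimate for the pair $(Z,\Box Z)$, with one more derivative on $Z$, gives $Z=0$. Equation (2) is therefore solved.

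For global purposes we use a frame formulation of the type introduced by Friedrich [14]. Let $\gamma_{IJK}=g(\nabla_Ie_J,e_K)$ and $\Psi_{cab}=\nabla_c\Phi_{ab}$, and let $E$ and $B$ be the electric and magnetic parts of the Weyl tensor. The Riemann tensor is an affine function of $(E,B,\Phi)$. The structure equations give

$$\dot e^i_I=-k_{IJ}e^i_J,\qquad\dot k_{IJ}=-k_{IK}k_{KJ}-R_{0I0J},\qquad\dot\gamma_{IJK}=-k_{IL}\gamma_{LJK}+R_{KJ0I}.\tag{14}$$

Let $\doteq$ denote equality up to terms containing no derivative of any of our variables. The Bianchi identity $\nabla^aC_{abcd}=\Psi_{[cd]b}$ gives

$$\dot E_{IJ}-\left[\epsilon_{KL(I}\,e_K(B_{J)L})\right]^{\rm TF}\doteq0,\qquad\dot B_{IJ}+\left[\epsilon_{KL(I}\,e_K(E_{J)L})\right]^{\rm TF}\doteq0.\tag{15}$$

Equation (5) and the Ricci identity give

$$\dot\Phi_{ab}=\Psi_{0ab},\qquad\dot\Psi_{0ab}-e_I(\Psi_{Iab})\doteq0,\qquad\dot\Psi_{Iab}-e_I(\Psi_{0ab})\doteq0.\tag{16}$$

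For the fluid we set $z=e^{-t}$, $\rho=48A\beta^{-2}z^4e^{4w^0}$, $w=(w^0,v^I)$ and $P_I^a=\partial u^a/\partial v^I$. Conservation of $\tau_{ab}$ becomes

$$3u^ae_a(w^0)+P^a_Ie_a(v^I)\doteq0,\qquad\left(\delta_{IJ}-\frac{v_Iv_J}{1+v^2}\right)u^ae_a(v^J)+P^a_Ie_a(w^0)\doteq0.\tag{17}$$

Now put $\kappa=k-\delta$, $V=(z,e,\gamma,\kappa,E,B,\Phi,\Psi)$ and $U=(V,w)$. Together with $\dot z=-z$, Eqs. (14)–(17) form an autonomous symmetric hyperbolic system

$$M^0(U)\dot U+M^i(U)X_iU=F(U),\qquad M^i(0)=0,\quad F(0)=0.\tag{18}$$

The matrices $M^i$ vanish at $U=0$ because they are linear in $e^i_I$. This property is what makes the late universe tractable.

Let $\|f\|_s$ be the supremum, over unit balls of $\mathbb H^3$, of the Sobolev norm with $s$ derivatives. The norm $\|\cdot\|_3$ is an algebra norm and controls $C^1$. We use the following standard facts about such systems [13]:

- Smooth data with bounded derivatives have a unique smooth solution, with finite propagation speed.
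- The solution persists while $\|U\|_3$ stays bounded.
- On compact time intervals it depends continuously on its data in $\|\cdot\|_N$.

Call a solution of Eq. (18) *geometric* if it comes from a solution of Eq. (2). A solution with data satisfying the constraints is geometric for as long as it exists. Indeed, the property is closed in time, because the first of Eqs. (14) keeps $e^i_I$ invertible. It is open by the local existence argument above and by uniqueness for Eq. (18).

## IV. The Case for Stability

The point $U=0$ represents de Sitter space after all spatial gradients have been stretched away. We now show that it is attractive when $m^2>0$. The method pairs pointwise decay at low order with a growing energy at high order, an idea we take from Fournodavlos, Rodnianski and Speck [15].

Let $\mathcal Q$ denote any finite sum of terms of the following types:

- monomials in $V$ of degree at least two;
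- products $e^i_IX_iV$;
- $z^4$ times a smooth function of $w$.

When $\|U\|_3\le1$ we have $\|\mathcal Q\|_3\le C\|V\|_3\|V\|_4$.

The spatial curvature ${}^3R_{IJKL}$ is built from $e(\gamma)$ and $\gamma\gamma$, so it is of type $\mathcal Q$. The same is true of the spatial covariant derivative of $\kappa$. The Gauss and Codazzi equations therefore read

$$R_{IJKL}=k_{IK}k_{JL}-k_{IL}k_{JK}+\mathcal Q,\qquad R_{0IJK}=\mathcal Q.\tag{19}$$

Write $\phi=\Phi_{00}$ and $\Phi_{IJ}=\pi_{IJ}+\frac13\phi\,\delta_{IJ}$. Contracting the Gauss equation and using Eq. (14) gives three exact identities:

$$\dot H+2(H^2-1)=-\tfrac16\left({}^3R+|\sigma|^2\right),\tag{20}$$

$$\phi=3(H^2-1)+\tfrac12\left({}^3R-|\sigma|^2\right),\tag{21}$$

$$\dot\sigma_{IJ}+3H\sigma_{IJ}+({}^3R_{IJ})^{\rm TF}=\pi_{IJ}.\tag{22}$$

To obtain an equation for $\pi$ we use $\nabla_Ie_0=k_{IJ}e_J$ and $\nabla_Ie_J=k_{IJ}e_0+\gamma_{IJK}e_K$. Up to terms of the form $e(\Phi)$, $\gamma\Phi$, $e(\Psi)$ and $\gamma\Psi$, these give

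$$\Psi_{I0K}=-k_{IL}\Phi_{LK}-k_{IK}\phi,\qquad(\Box\Phi)_{JK}=-\ddot\Phi_{JK}-3H\dot\Phi_{JK}-k_{IJ}\Psi_{I0K}-k_{IK}\Psi_{I0J}.\tag{23}$$

Hence $(\Box\Phi)^{\rm TF}_{JK}=-\ddot\pi_{JK}-3\dot\pi_{JK}+2\pi_{JK}+\mathcal Q$. Also $2R_{acbd}\Phi^{cd}=-2\Phi_{ab}+\mathcal Q$, and $\tau_{ab}$ is of type $\mathcal Q$. Collecting Eqs. (5), (14), (19), (20) and (22), we find

$$\begin{gathered}\dot z=-z,\qquad\dot e=-e+\mathcal Q,\qquad\dot\gamma=-\gamma+\mathcal Q,\qquad\dot H=-4(H-1)+\mathcal Q,\\ \dot\sigma=-3\sigma+\pi+\mathcal Q,\qquad\ddot\pi+3\dot\pi+m^2\pi=\mathcal Q.\end{gathered}\tag{24}$$

We abbreviate this as $\dot y=Ly+\mathcal Q$, with $y=(z,e,\gamma,H-1,\sigma,\pi,\dot\pi)$. The eigenvalues of $L$ are $-1$, $-3$, $-4$ and

$$p_\pm=-\tfrac32\pm\left(\tfrac94-m^2\right)^{1/2}.$$

In a geometric solution the rest of $V$ is determined by $y$, up to terms of type $\mathcal Q$:

- Equations (19) and (21) give $\Phi_{0I}=\mathcal Q$ and $\phi=6(H-1)+\mathcal Q$.
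- Equation (19) and $R_{0I0J}=R_{KIKJ}-R_{IJ}$ give the whole Riemann tensor, and hence $E$ and $B$.
- The definition of $\Psi_{Iab}$ expresses it as a linear function of $\Phi$ plus $\mathcal Q$.
- The divergence and trace conditions give $\Psi_{00b}=\Psi_{IIb}$ and $\Psi_{0II}=\Psi_{000}$, while $\Psi_{0IJ}^{\rm TF}=\dot\pi_{IJ}$.

Thus, for a constant matrix $J$,

$$V=Jy+\mathcal Q.\tag{25}$$

The fluid variables need not decay. With $e=\gamma=\kappa=0$, the fluid equations reduce to

$$3u^0\dot w^0+\dot u^0=0,\qquad\dot v^I+v^I\dot w^0=0,$$

so that $\dot w=0$. Every term in $\dot w$ therefore carries a factor of $e$, $\gamma$ or $\kappa$. For $\|U\|_3\le1$ this gives

$$\|\dot w\|_3\le C\|V\|_3\left(1+\|w\|_4\right).\tag{26}$$

These low order estimates lose one derivative. To recover it, we show that there is a constant $\omega$, *independent of $N$*, such that

$$\|U(t)\|_N\le C_N\|U(T)\|_N\,e^{\omega(t-T)}\tag{27}$$

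for as long as $\|U\|_3$ stays below a small constant depending on $N$.

Write Eq. (18) as $\dot U+(M^0)^{-1}M^iX_iU=L_0U+O(|U|^2)$, with $L_0$ constant. Let $\chi_x=\cosh^{-3}{\rm dist}(x,\cdot)$, which is integrable on $\mathbb H^3$ and obeys $|\nabla\chi_x|\le3\chi_x$. Define

$$\mathcal N_x=\sum_{|\alpha|\le N}\int\chi_x\,X^\alpha U\cdot M^0X^\alpha U,$$

where $X^\alpha$ runs over products of the $X_i$. Then $\sup_x\mathcal N_x$ is equivalent to $\|U\|_N^2$.

The operator $X^\alpha$ commutes with $L_0$. Since $M^i(0)=0$, the Moser inequalities [13] bound all commutator and nonlinear terms by $C_N\|U\|_{C^1}\|U\|_N$ in $L^2$ on each unit ball. The coefficients produced by integrating by parts, including those from $\dot M^0$ and $\nabla\chi_x$, are $O(\|U\|_{C^1})\chi_x$. Hence

$$\dot{\mathcal N}_x\le2\omega_0\mathcal N_x+C_N\|U\|_3\sup_{x'}\mathcal N_{x'},$$

where $\omega_0\ge0$ depends only on $L_0$ and on $M^0$ near the origin. Gronwall's inequality gives Eq. (27) with $\omega=\omega_0+1$.

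Now let $m^2>0$ and choose $0<r<\min(1,-{\rm Re}\,p_+)$, so that $|e^{Ls}|\le Ce^{-rs}$ for $s\ge0$. Fix $N$ with $(\omega+r)/(N-3)\le r/2$, and put $s=t-T$. Suppose that a geometric solution has $\|U(T)\|_N\le\delta$, and that on some interval

$$\|V\|_3\le K\delta e^{-rs},\qquad\|w\|_3\le K\delta.\tag{28}$$

We interpolate between Eqs. (27) and (28) by means of $\|f\|_4\le C\|f\|_3^{1-\theta}\|f\|_N^\theta$, with $\theta=1/(N-3)$. This gives

$$\|V\|_4\le C_K\delta e^{-rs/2},\qquad\|w\|_4\le C_K\delta e^{rs/2},\qquad\|\mathcal Q\|_3\le C_K\delta^2e^{-3rs/2}.\tag{29}$$

Duhamel's formula for Eq. (24), followed by Eq. (25), now gives $\|V\|_3\le(C_0\delta+C_K\delta^2)e^{-rs}$. Integrating Eq. (26) then gives $\|w\|_3\le C_0\delta+C_K\delta^2$. The constant $C_0\ge1$ does not depend on $K$.

Taking $K=4C_0$ and then $\delta$ small improves Eq. (28) by a factor of two. By continuity, the solution exists and obeys Eqs. (28) and (29) for all $t\ge T$. The constants do not depend on $T$, since the system is autonomous.

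## V. Stable Repulsive Gravity

For the solution (6), $e$ and $\gamma$ are $O(e^{-t})$, while $\kappa$, $\Phi$, $\Psi$ and $w$ are $O(e^{-2t})$ and $E=B=0$. Thus $\|\bar U(T)\|_N\le Ce^{-T}$.

Fix a large $T$ and take $n=N+4$, so that $U(0)$ depends continuously on the free data in $\|\cdot\|_N$. By continuous dependence we can choose $\epsilon$ so that the perturbed solution exists on $[0,T]$ and obeys

$$\|U-\bar U\|_N\le e^{-3T}\tag{30}$$

there. Section IV then applies with $\delta=Ce^{-T}$. It gives global existence to the future and the decay stated in (A).

The rescaled frame $\hat e=e^te$ obeys $\partial_t\hat e=-\kappa\hat e$, so after time $T$ it changes by only $O(e^{-T})$ in $\|\cdot\|_3$. Together with Eqs. (28) and (30), this bounds the left side of Eq. (9) by $Ce^{-T}$ for all $t\ge0$. We choose $T$ to make this less than $\eta$. The past is treated by time reversal.

The slices are uniformly equivalent to $\ell^2h_0$, so every inextendible causal curve attains all values of $t$. Along a future directed causal geodesic with affine parameter $\varsigma$ and tangent $\xi^a$,

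$$d\xi^0/d\varsigma=-k_{IJ}\xi^I\xi^J.$$

The right side is nonpositive for $t\ge T$, and is at most $C(\xi^0)^2$ before then. Thus $\xi^0=dt/d\varsigma$ stays bounded toward the future, and $\varsigma$ has infinite range. The same holds toward the past. This proves (A).

In the background, the tidal matrix is $-R_{0I0J}=(1+A\ell^{-4})\delta_{IJ}$. By Eq. (9) its eigenvalues in the perturbed universe are at least $1-\eta$. Neighboring observers $e_0$ therefore accelerate apart in every direction and at every event, including during the bounce.

The bound on $\Omega_\Lambda$ needs more than convergence. Since $H^2-1$ itself tends to zero, its sign depends on the competition between curvature and shear in Eq. (20).

Let $m^2>2$, so that ${\rm Re}\,p_+<-1$. Take $r=3/4$ and choose $r_1$ with $1<r_1<\min(9/8,-{\rm Re}\,p_+)$. By Eq. (29),

$$\|\mathcal Q\|_3\le Ce^{-2T}e^{-9(t-T)/8}.$$

The variables $(H-1,\sigma,\pi,\dot\pi)$ form a closed block of $L$, and are $O(e^{-2T})$ at time $T$. Duhamel's formula for this block gives

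$$\|\sigma\|_3\le Ce^{-2T}e^{-r_1(t-T)},$$

so that $\ell^2|\sigma|^2=O(e^{-2T})$ for all $t\ge T$.

Next, $\hat\gamma=e^t\gamma$ obeys $\partial_t\hat\gamma=e^t\mathcal Q$, so it too changes by only $O(e^{-T})$ in $\|\cdot\|_3$. The quantity $e^{2t}\,{}^3R$ is a polynomial in $\hat e$, $\hat\gamma$ and $X_i\hat\gamma$. Comparing with the background at time $T$ therefore yields

$$\ell^2\left({}^3R+|\sigma|^2\right)=-6+O(e^{-T})\qquad(t\ge T).\tag{31}$$

Subtracting the background from Eq. (20), we find that $d=H-\bar H$ obeys

$$\dot d+2(H+\bar H)d=O(e^{-T}\ell^{-2}),\qquad d(T)=O(e^{-3T}).$$

Since $2(H+\bar H)\ge3$, both $d$ and $\dot d$ are $O(e^{-T}\ell^{-2})$ for $t\ge T$. On $[0,T]$ the same follows from Eqs. (14) and (30). This is Eq. (10).

For $|t|\ge t_1$, Eq. (7) bounds both $|\bar H|-1$ and $-\dot{\bar H}$ below by a positive multiple of $\ell^{-2}$, and gives $\dot{\bar H}+\bar H^2\ge1$. For small $\eta$ we thus have $|H|>1$ and $-H^2<\dot H<0$. These are the inequalities (8), and (B) is proved.

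## VI. Unstable Repulsive Gravity

For $m^2<2$ the exponent $p=p_+$ is real and exceeds $-1$. To exploit it we perturb the background data at a late time $T$, changing only the frame components of $\partial_t^3h$, by

$$2b\,{\rm diag}(0,1,-1),$$

where $b\ne0$ is a small constant.

These data satisfy the constraints. The two trace constraints are unaffected. The reflections of $x^2$ and $x^3$ make $\mathcal E_{02}$ and $\mathcal E_{03}$ vanish. The components $\mathcal E_{00}$ and $\mathcal E_{01}$ are affine in $b$, since $W_{ab}$ is of fourth order. They are also even in $b$, by the exchange $x^2\leftrightarrow x^3$, and so do not depend on it.

The resulting $U$ is independent of position, with $k$ and $\Phi_{IJ}$ diagonal. At time $T$ the only change in $y$ is $\dot\pi=b\,{\rm diag}(0,1,-1)$. Evolving backward gives data at $t=0$ that tend to the Robertson-Walker data in every $C^n$ as $b\to0$.

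Suppose that, for a small $\delta\geq e^{-T}$, this solution obeys

$$|\kappa|+|\Phi|+|\Psi|\le\delta\qquad\text{for all }t\ge T.\tag{32}$$

For given $\delta$, this follows from Eq. (9) when $T$ is large and $\eta$ is small. Homogeneity, the Codazzi equation and conservation of $\tau_{ab}$ give

$$\dot\gamma=-\gamma+O(|\kappa||\gamma|),\qquad\dot j=-4j+O\big((|\kappa|+|\gamma|)|j|\big).$$

Hence $V=O(\delta)$, and $e$, $\gamma$ and $\tau$ are $O(e^{-(1-C\delta)t})$.

By Eq. (11), $\tau$ is a Lipschitz function of $j$. By Eq. (25), $|V-\bar V|\le C|y-\bar y|$. The difference $D=(y-\bar y,\,e^t(j-\bar j))$ therefore obeys

$$\dot D=\left(L\oplus(-3)\right)D+O(\delta|D|),\tag{33}$$

with a constant independent of $\delta$, $T$ and $b$.

The matrix in Eq. (33) has a $p$-eigenspace on which $\sigma=\pi/(3+p)$ and $\dot\pi=p\pi$. Its other eigenvalues are at most $-1$. Split $D=D_++D_-$ accordingly. In a suitable norm, and with $c=(p+1)/2>0$,

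$$\partial_t|D_+|\ge p|D_+|-C\delta|D|,\qquad\partial_t|D_-|\le(p-c)|D_-|+C\delta|D|.$$

The ratio $\zeta=|D_-|/|D_+|$ then obeys $\dot\zeta\le-c\zeta+C\delta(1+\zeta)^2$.

The coordinate along the eigenspace is $\dot\pi+(3+p)\pi$, which is nonzero at time $T$. So $\zeta(T)$ is finite and depends only on $m^2$. For small $\delta$, the ratio therefore stays bounded and eventually falls below $C\delta$. Since $\bar\sigma=\bar\pi=0$, we conclude that at all late times

$$|\pi|\ge c_b\,e^{(p-C\delta)t},\qquad\left|\sigma-\frac{\pi}{3+p}\right|\le C\delta|\pi|,\qquad c_b>0.\tag{34}$$

*The case $0<m^2<2$.* Here (A) guarantees Eq. (32) for small $b$. Since $p>-1$, Eq. (34) makes $|\sigma|^2$ dominate both $e^{-2t}$ and ${}^3R=O(|\gamma|^2)$, provided $\delta$ is small. Equation (20) then gives, at late times,

$$\dot H+2(H+1)(H-1)\le-e^{-2t}.$$

If $H$ remained at least one, $e^{4t}(H-1)$ would tend to $-\infty$, which is impossible. So $H$ drops below one, and the same inequality prevents its return. Thus $\Omega_\Lambda>1$ from then on, which is (C).

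*The case $m^2<0$.* Here $p>0$, and for small $\delta$ Eq. (34) contradicts Eq. (32). This proves (D) in this range.

*The case $m^2=0$.* Here $p=0$, and the nonlinear terms decide. Let $k_J$ and $\Phi_J$ be the diagonal entries. For $J\ne K$ we have $R_{JKJK}=k_Jk_K+O(|\gamma|)$, while $R_{J0J0}=-\dot k_J-k_J^2$. With Eq. (23) these give, up to $O(|\gamma|)$,

$$(\Box\Phi)_{JJ}+2R_{JcJd}\Phi^{cd}=-\ddot\Phi_J-3H\dot\Phi_J-2\dot k_J\phi+2k_J\sum_Kk_K\Phi_K.$$

To the same accuracy, $\nabla^a\Phi_{a0}=0$ reads $\sum_Kk_K\Phi_K=-\dot\phi-3H\phi$. The tracefree spatial part of Eq. (5) becomes

$$(\partial_t+3H)(\dot\pi+2\phi\sigma)+m^2\pi=O(|\gamma|+|\tau|).\tag{35}$$

At $m^2=0$ this gives $\dot\pi=-2\phi\sigma+O(e^{-t/2})$. Equation (20) gives $H-1\le Ce^{-t/2}$, so Eq. (21) gives $\phi\le-\frac12|\sigma|^2+Ce^{-t/2}$. By Eq. (34), $|\sigma|\ge|\pi|/4$ and $\sigma\cdot\pi\ge|\pi|^2/4$, and $|\pi|^4$ dominates $e^{-t/2}$. Hence at late times

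$$\partial_t|\pi|^2\ge2|\sigma|^2\,\sigma\cdot\pi-Ce^{-t/2}\ge\tfrac1{64}|\pi|^4.$$

This forces $|\pi|$ to become unbounded, contradicting Eq. (32). The proof of (D) is complete.

To sum up, the coupling $\alpha_g$, which drops out of the isotropic cosmology, decides whether that cosmology is representative:

| Couplings | $m^2$ | Nonlinear stability | Bound $\Omega_\Lambda<1$ |
|---|---|---|---|
| $\alpha_g<0$ | $m^2>2$ | stable | survives at every point |
| $96\alpha_g\lvert\lambda\rvert>1$ | $0<m^2<2$ | stable | destroyed by arbitrarily small shear |
| $0<96\alpha_g\lvert\lambda\rvert\le1$ | $m^2\le0$ | unstable | not addressed |

The value $m^2=2$ is familiar as Higuchi's unitarity threshold [16]. Here it has a classical meaning, as the point at which squared shear and spatial curvature decay at the same rate.

These results have limits. They are classical, and they treat radiation, the matter for which Ref. [1] gives its explicit solution. The allowed size $\epsilon$ depends on $\alpha_g\lambda$ and $\beta$. We have not shown it to be uniform as $\beta\to1$, where linear modes have a long time in which to grow [3]. Nor do the results answer the objections to the theory from nucleosynthesis and from local gravity [17].

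Within these limits, the scale $S_0$ enters only as the unit of length, so $\epsilon$ does not depend on the size of the vacuum energy. For $\alpha_g<0$, the absence of a singularity, the everlasting repulsion and the bound on $\Omega_\Lambda$ all hold for an open set of universes with no symmetry assumed.
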